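\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\A{\mathbf{A}}
\def\AW{\hat{\mathbf{A}}_W}
\def\AH{\hat{\mathbf{A}}_H}
\def\sa{\mathsf{a}}
\def\fb{\mathfrak{b}}
\def\e{\varepsilon}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\div{\operatorname{div}}
\def\supp{\operatorname{supp}}

\title{Universality in the periodic homogenization of elliptic systems with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for an elliptic system with one fixed periodic coefficient which, together with its inverse, is only integrable. There are two cell problems in this setting, and every subsequential limit lies between the two corresponding homogenized operators. We show that there is no other restriction. For $d\ge3$ we construct a single periodic system such that, on every bounded Lipschitz domain, every symmetric operator between these bounds is the limit along some sequence of periods. The limits include operators with arbitrary measurable coefficients and nonlocal operators. A second result transfers this, up to an arbitrarily small error, to monotone systems with $(p,q)$-growth.
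\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $X:=\R^{d\times N}$ and $F\in L^\infty(\Omega;X)$. This paper concerns the solutions $u^\e:\Omega\to\R^N$ of
\begin{equation}\label{pb}
\div\A\Big(\frac x\e,\nabla u^\e\Big)=\div F\ \text{ in }\Omega,\qquad u^\e=0\ \text{ on }\partial\Omega,
\end{equation}
as $\e\to0$, for one fixed periodic operator $\A$. One expects convergence to a local problem with no explicit dependence on $x$. We ask which limits can actually occur when the growth of $\A$ is nonstandard.

With $Y:=(-\frac12,\frac12)^d$, the framework of Bul\'\i\v cek, Gwiazda, Kalousek and \'Swierczewska-Gwiazda \cite{BGKS1,BGKS2} consists of the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item $\A$ is a Carath\'eodory mapping, $Y$-periodic in $y$ and strictly monotone in $\xi$.
\item $\A(y,\xi)\cdot\xi\ge c\big(M(y,\xi)+M^*(y,\A(y,\xi))\big)$ for a periodic $\cN$-function $M$.
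\item $m_1(|\xi|)\le M(y,\xi)\le m_2(|\xi|)$ for two $\cN$-functions $m_1,m_2$.
\end{enumerate}
Here an $\cN$-function is convex and even in $\xi$, vanishes only at the origin, is $o(|\xi|)$ there and is superlinear at infinity. Its convex conjugate is $M^*$. The $\Delta_2$-condition reads $M(y,2\xi)\le CM(y,\xi)+h(y)$ with $h\in L^1(Y)$.

All positive results known to us use a further hypothesis. Variable exponents were treated by Zhikov and Pastukhova \cite{ZP}, and log-H\"older continuous $M$ in \cite{BGKS1}. In \cite{BGKS2}, $M$ may be discontinuous if $M$ or $M^*$ satisfies $\Delta_2$, and the proof requires $N=1$ or a Sobolev embedding between the $m_1$ and $m_2$ scales. For convex energies, M\"uller \cite{Mu} assumed coercivity of order $p>d$. Ruf and Sch\"affner \cite{RS} lowered this to $p>d-1$, and alternatively assumed stability under componentwise truncation, which is automatic for $N=1$. Aruta, Prinari and Solombrino \cite{APS} treat nonconvex integrands with isotropic growth. Briane and Casado-D\'\i az \cite{BC} obtain local limits for equi-coercive linear systems with coefficients bounded in $L^s$, $s>\frac{d-1}2$.

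We determine what can happen without such hypotheses. The answer is cleanest for linear operators $\A(y,\xi)=\A(y)\xi$ such that
\begin{enumerate}[label=(L)]
\item $\A(y)$ is symmetric and positive definite on $X$, $\A$ is measurable and $Y$-periodic, and $|\A|,|\A^{-1}|\in L^1(Y)$.
\end{enumerate}
Then (A1) and (A2) hold with $M=\frac12\A\xi\cdot\xi$, and both $M$ and $M^*$ satisfy $\Delta_2$. Put
\[
\cE_\e(u):=\int_\Omega\A(x/\e)\nabla u\cdot\nabla u\,dx,\qquad W_\e:=\{u\in W^{1,1}_0(\Omega;\R^N):\cE_\e(u)<\infty\},
\]
and let $H_\e$ be the closure of $C_c^\infty(\Omega;\R^N)$ in the Hilbert space $W_\e$. These spaces may differ. Following Zhikov \cite{Zh}, we allow any closed subspace $V_\e$ with $H_\e\subset V_\e\subset W_\e$, and $u^\e\in V_\e$ denotes the solution of \eqref{pb} with test functions in $V_\e$. There are likewise two cell formulas, see \cite{JKO}:
\begin{align*}
\AW\xi\cdot\xi&:=\inf_{w\in W^{1,1}_{per}}\int_Y\A(\xi+\nabla w)\cdot(\xi+\nabla w),\\
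\AH\xi\cdot\xi&:=\inf_{w\in C^\infty_{per}}\int_Y\A(\xi+\nabla w)\cdot(\xi+\nabla w).
\end{align*}

For a bounded coercive symmetric bilinear form $\fb$ on $H^1_0=H^1_0(\Omega;\R^N)$, let $u_\fb$ solve $\fb(u_\fb,\varphi)=\int_\Omega F\cdot\nabla\varphi$ for all $\varphi\in H^1_0$. We call $\fb$ a \emph{limit form} if there is a sequence $\e_j\to0$ such that
\[
u^{\e_j}\rightharpoonup u_\fb\ \text{ in }W^{1,1}_0(\Omega;\R^N)\quad\text{for every }F\in L^\infty(\Omega;X).
\]
A standard argument (Lemma~\ref{bounds}) shows that every limit form belongs to the set $\cI(\Omega)$ of symmetric forms with
\[
\int_\Omega\AW\nabla u\cdot\nabla u\le\fb(u,u)\le\int_\Omega\AH\nabla u\cdot\nabla u\qquad(u\in H^1_0).
\]
Our main result is that one periodic system can realize all of them.

\begin{Theorem}\label{T1}
Let $d\ge3$, $N\ge2$, $0<\lambda<\Lambda$, and let $s,t\in[1,\infty]$ satisfy
\begin{equation}\label{st}
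\frac1s+\frac1t>\frac2{d-1}.
\end{equation}
There is a $Y$-periodic field $\sa$ of symmetric positive definite $N\times N$ matrices, with $|\sa|\in L^s(Y)$ and $|\sa^{-1}|\in L^t(Y)$, such that $\A(y)\xi:=\xi\,\sa(y)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\AW\le\lambda I$ and $\AH\ge\Lambda I$.
\item For every bounded Lipschitz domain $\Omega$, the set of limit forms is exactly $\cI(\Omega)$. The sequence that produces a given form does not depend on the choice of the spaces $V_\e$.
\end{enumerate}
\end{Theorem}

The field $\sa$ depends neither on $\Omega$ nor on $\fb$. Yet every operator $-\div(\mathbf B(x)\nabla\,\cdot\,)$ with measurable symmetric $\lambda I\le\mathbf B(x)\le\Lambda I$ is a limit, and so is every symmetric nonlocal operator between $-\lambda\Delta$ and $-\Lambda\Delta$. Thus periodicity implies neither locality nor spatial homogeneity of the limit.

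The effect is visible for each single $F$ with $\div F\ne0$. Let $v\in H^1_0$ solve $\Delta v=\div F$. Then $Sv$ is an accumulation point of $u^\e$ for every self-adjoint $S$ on $H^1_0$ with $\Lambda^{-1}\le S\le\lambda^{-1}$, and these points fill a ball of $H^1_0$.

For $t=\infty$, condition \eqref{st} reads $s<\frac{d-1}2$, which complements the range of \cite{BC} up to the endpoint. The number $\frac2{d-1}$ is also the threshold for local boundedness of scalar solutions found by Bella and Sch\"affner \cite{BS}. We do not study the exponents for which \eqref{st} fails.

The operator of Theorem~\ref{T1} does not satisfy (A3). The second result restores (A3) at the price of a prescribed small error. Solutions are again taken in any closed subspace between the closure of $C_c^\infty$ and the full energy space.

\begin{Theorem}\label{T2}
Let $d\ge3$, $N\ge2$, $0<\lambda<\Lambda$, $\eta>0$, and let $1<p<2<q<\infty$ satisfy $\frac1p-\frac1q>\frac1{d-1}$. There is an $\cN$-function $M$ with
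\[
c\min\{|\xi|^p,|\xi|^q\}\le M(y,\xi)\le C\max\{|\xi|^p,|\xi|^q\}
\]
such that $M$ and $M^*$ satisfy $\Delta_2$, the operator $\nabla_\xi M$ satisfies (A1)--(A3), and the following holds. For every bounded Lipschitz domain $\Omega$ and every symmetric form with $\lambda\|\nabla u\|_2^2\le\fb(u,u)\le\Lambda\|\nabla u\|_2^2$ there is a sequence $\e_j\to0$ such that, for every $F\in L^\infty(\Omega;X)$, each weak accumulation point $u$ in $W^{1,1}_0$ of the solutions of \eqref{pb} with $\A=\nabla_\xi M$, $\e=\e_j$ satisfies
\[
\int_\Omega|\nabla u-\nabla u_\fb|\le\eta\,|\Omega|.
\]
\end{Theorem}

Choosing $\fb$ to be $\lambda$ or $\Lambda$ times the Dirichlet form, and $F$ large, we see that these solutions have no limit, even on a ball. Hence star-shapedness of $\Omega$, which is listed as a third sufficient condition in \cite[Theorem~1.2]{BGKS2}, does not suffice by itself.

The closest earlier result is the closure theorem of Camar-Eddine and Seppecher \cite{CS}. They showed that every nonnegative, objective, lower semicontinuous quadratic functional is a limit of three-dimensional elastic energies. There the sequence of media is designed for the given target and has unbounded contrast. Here the only freedom is the choice of $\e_j$. We borrow from \cite{CS} the idea of assembling forms from elementary mechanisms. The use of thin stiff fibres to create nonlocal effects goes back to Fenchenko and Khruslov \cite{FK}.

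Our coefficient is built on nested shells around the coordinate lines of the lattice. Each shell carries a thin network, which uses two components of $u$ to enforce linear relations. Most shells only amplify a signal and pass it inwards. A sparse sequence of shells carries large circuits that allow prescribed deformation patterns at almost no cost. By periodicity all translates of a circuit are present, but the Dirichlet condition blocks every translate that does not fit into $\Omega/\e$. If the circuit is nearly as large as $\Omega/\e$, only small translations survive. This is how the limit comes to depend on $x$.

Section~\ref{S2} contains the general bounds and two lemmas on networks. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S3} and~\ref{S4}. A Hardy inequality is deferred to Appendix~\ref{App}.

\section{Preliminaries}\label{S2}
The rows of $\nabla u$ are the vectors $\partial_iu\in\R^N$, and $\xi_i$ is the $i$-th row of $\xi\in X$. The standard bases of $\R^d$ and $\R^N$ are $(e_i)$ and $(f_\mu)$. Functions in $W^{1,1}_0(\Omega)$ are extended by zero. In the first two subsections $\A$ is any coefficient satisfying (L).

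\subsection{Function spaces and compliances}
For measurable $D\subset\Omega$ we have
\begin{equation}\label{CS}
\int_D|\nabla u|\le\cE_\e(u)^{1/2}\Big(\int_D|\A^{-1}(x/\e)|\,dx\Big)^{1/2}.
\end{equation}
The functions $|\A^{-1}(\cdot/\e)|$, $\e\le1$, are equi-integrable on $\Omega$. Hence sequences of bounded energy are weakly precompact in $W^{1,1}_0$. By mollification, Lipschitz functions with compact support in $\Omega$ belong to $H_\e$.

Define the compliance
\[
J_\e(F):=\sup_{u\in V_\e}\Big(2\int_\Omega F\cdot\nabla u-\cE_\e(u)\Big)=\int_\Omega F\cdot\nabla u^\e=\cE_\e(u^\e).
\]
We write $J^H_\e$ and $J^W_\e$ for the two extreme choices of $V_\e$, and define $J_\fb$ in the same way from a form $\fb$ on $H^1_0$. Then
\begin{equation}\label{JJ}
J_\e^H(F)\le J_\e(F)\le J_\e^W(F)\le\int_\Omega|\A^{-1}(x/\e)|\,|F|^2dx.
\end{equation}
Fix a countable dense set $\cF\subset C(\overline\Omega;X)$.

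\begin{Lemma}\label{compl}
If $J_{\e_j}(F)\to J_\fb(F)$ for all $F\in\cF$, then $\fb$ is a limit form along $(\e_j)$.
\end{Lemma}
\begin{proof}
Each $F\in L^\infty$ is the a.e.\ limit of a bounded sequence $F_n\in\cF$. By \eqref{JJ} and equi-integrability, $\sup_{\e\le1}J_\e(F-F_n)\to0$. Since $J_\e^{1/2}$ is a seminorm, $J_{\e_j}\to J_\fb$ on $L^\infty$. Polarization gives $\int F'\cdot\nabla u^{\e_j}\to\int F'\cdot\nabla u_\fb$ for all $F,F'\in L^\infty$.
\end{proof}

We call $\fb$ \emph{attained} if for every finite $\cF'\subset\cF$ and every $\eta>0$ there are arbitrarily small $\e$ with
\[
J_\fb-\eta\le J^H_\e\le J^W_\e\le J_\fb+\eta\quad\text{on }\cF'.
\]
By a diagonal argument, an attained form is a limit form along one sequence for all choices of $V_\e$. Moreover, if the forms $\fb_i$ are attained and $J_{\fb_i}\to J_\fb$ on $\cF$, then $\fb$ is attained.

\subsection{Two-scale limits}
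Let $L^2_\A$ be the Hilbert space of periodic $X$-valued fields with norm $\|Z\|^2:=\int_Y\A Z\cdot Z$. It embeds into $L^1(Y)$, and $\langle Z\rangle$ denotes the mean of $Z$. Let $\cW$ be the closed subspace of fields $\xi+\nabla w$ with $\xi\in X$ and $w\in W^{1,1}_{per}$. Let $\cH\subset\cW$ be the closure of the set of such fields with smooth $w$. We use periodic unfolding, see for instance \cite{Vi}.

\begin{Lemma}\label{unfold}
Let $\e_j\to0$ and let $u_j\in W_{\e_j}$ have bounded energy. For $k\in\Z^d$, $x\in\e_j(k+Y)$ and $y\in Y$ put $Z_j(x)(y):=\nabla u_j(\e_j(k+y))$. Along a subsequence, $u_j\rightharpoonup u$ in $W^{1,1}_0$ and $Z_j\rightharpoonup Z$ in $L^2(\R^d;L^2_\A)$. Moreover $u\in H^1_0$, $Z=0$ a.e.\ outside $\Omega$, and
\[
Z(x)\in\cW,\quad\langle Z(x)\rangle=\nabla u(x)\ \text{ a.e.},\qquad\int_\Omega\|Z\|^2dx\le\liminf_j\cE_{\e_j}(u_j).
\]
\end{Lemma}
\begin{proof}
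Since $\int\|Z_j\|^2dx=\cE_{\e_j}(u_j)$, the weak limits exist and the inequality holds. For $\varphi\in C_c^\infty(\R^d)$ and smooth periodic $\sigma$,
\[
\int\varphi(x)\,\sigma(x/\e_j)\cdot\nabla u_j\,dx\to\int\varphi(x)\,\langle\sigma\cdot Z(x)\rangle\,dx.
\]
Constant $\sigma$ give $\langle Z\rangle=\nabla u$, so $\nabla u\in L^2$ and $u\in H^1_0$. If $\div\sigma=0$, we integrate by parts and use $u_j\to u$ in $L^1$; the limit is then also $\int\varphi\,\langle\sigma\rangle\cdot\nabla u$. So for a.e.\ $x$ the field $Z(x)-\nabla u(x)$ annihilates all solenoidal trigonometric polynomials. It is therefore the gradient of a function in $W^{1,1}_{per}$.
\end{proof}

\begin{Lemma}\label{bounds}
Every sequence $\e_j\to0$ has a subsequence with a limit form, and every limit form lies in $\cI(\Omega)$.
\end{Lemma}
\begin{proof}
As in Lemma~\ref{compl}, a subsequence of $J_{\e_j}$ converges on $L^\infty$ to a quadratic form $J$. Lemma~\ref{unfold}, applied to the solutions, shows that $J$ is at most the compliance of $\AW$. Next we test with $u(x)+\e w[\nabla u(x)](x/\e)$, where $u\in C_c^\infty$ and $w[\xi]\in C^\infty_{per}$ is linear in $\xi$ and almost optimal for $\AH$. This shows that $J$ is at least the compliance of $\AH$. Both tensors are positive definite, since $|\langle Z\rangle|\le C\|Z\|$. Hence $J$ depends only on $\div F$ and extends to the square of an equivalent Hilbert norm on $H^{-1}$. The dual form $\fb$ lies in $\cI(\Omega)$ and $J=J_\fb$. The second claim follows because $J_\fb$ determines $\fb$.
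\end{proof}

\subsection{Networks}
A \emph{network} has a finite set of nodes and a finite list of edges. Among the nodes are the inputs $0,\dots,d$ and the outputs $0',\dots,d'$, together called terminals. An edge $(v,v',g,\nu)$ consists of two nodes, a shift $g\in\{0,e_1,\dots,e_d\}$ and a direction $\nu\in\R^N\setminus\{0\}$. It is \emph{short} if $g=0$, and then we require $v\ne v'$.

A \emph{state} assigns a vector $U_v(k)\in\R^N$ to each node $v$ and each $k\in\Z^d$. The \emph{defect} of an edge at $k$ is
\[
\nu\cdot\big(U_{v'}(k+g)-U_v(k)\big),
\]
and a state is \emph{free} if all defects vanish. To \emph{tie} $v$ to $v'$ with shift $g$ means to add the $N$ edges $(v,v',g,f_\mu)$. The matrices $U^{in}(k),U^{out}(k)\in X$ have the rows $U_i(k)-U_0(k)$ and $U_{i'}(k)-U_{0'}(k)$, $1\le i\le d$.

The next lemma is the only place where $N\ge2$ is used.

\begin{Lemma}\label{algebra}
Consider a homogeneous linear equation, with coefficients independent of $k$, for the components of the differences $U_v(k)-U_0(k)$. One can add finitely many nodes and short edges so that the following holds.
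\begin{enumerate}[label=(\roman*)]
\item The residual of the equation at $k$ is a fixed linear combination of the defects of the new edges at $k$.
\item Every state that solves the equation extends to a state without defect on the new edges. The new values at $k$ are fixed linear functions of the old values at $k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We fix $k$ and may assume $U_0=0$. Write the equation as $\sum_{i=1}^nc_it_i=0$ with $t_i=f_{\mu_i}\cdot U_{v_i}$. Add nodes $q_i,p_i$ and the edges
\[
(v_i,q_i,0,f_{\mu_i}),\qquad(0,q_i,0,f_1-f_{\mu_i}),\qquad(q_i,p_i,0,f_1),
\]
omitting the second one if $\mu_i=1$. Then $f_1\cdot U_{p_i}-t_i$ is a combination of their defects. These defects vanish if $U_{q_i}=t_i(f_1+\dots+f_N)$ and $f_1\cdot U_{p_i}=t_i$.

Put $p_0=p_{n+1}=0$ and add the ring of edges $(p_i,p_{i+1},0,f_2+(c_1+\dots+c_i)f_1)$, $0\le i\le n$. The sum of their defects is $-\sum_ic_i\,f_1\cdot U_{p_i}$, which proves (i). For (ii), choose $f_2\cdot U_{p_1},\dots,f_2\cdot U_{p_n}$ successively so that the first $n$ defects of the ring vanish, and set the remaining components to zero. The last defect then vanishes by the equation.
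\end{proof}

We say that these edges \emph{enforce} the equation. Next we place a network in $\R^d$, $d\ge3$.

Let $\varrho(y)$ be the second largest of the numbers $\operatorname{dist}(y_i,\Z)$. This is the distance in the maximum norm to the union $\Gamma$ of the coordinate lines through lattice points, and $|\{\varrho<r\}\cap Y|\le Cr^{d-1}$. Put
\[
Q:=(-\tfrac14,\tfrac14)^d,\qquad S:=\{\tfrac1{16}<\varrho<\tfrac18\}.
\]
The sets $S\cap Q$ and $S\cap\operatorname{conv}(Q\cup(Q+e_i))$ are connected, because the boundary of a $(d-1)$-dimensional cube is connected.

Fix small open cubes $C_0,\dots,C_d$ centred on the flat piece
\[
\{y_2=\tfrac18,\ \tfrac18<y_1<\tfrac14,\ |y_i|<\tfrac18\text{ for }i\ge3\}
\]
of $\partial S$. Fix $\psi_i\in C_c^\infty(Q)$ equal to $1$ on $C_i$, with small disjoint supports near which $\varrho=y_2$. Put $C_{i'}:=\frac12C_i$ and $\psi_{i'}:=\psi_i(2\,\cdot)$. For a terminal $v$, the set $D_v:=C_v\cap S$ is a half-cube with face $\Sigma_v:=C_v\cap\partial S$, and $\Sigma_{i'}=\frac12\Sigma_i$.

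Finally, fix $\zeta\in C_c^\infty((-\frac34,\frac34)^d)$ with $\sum_k\zeta(\cdot-k)=1$. For a function $c$ on $\Z^d$ put $\overline c:=\sum_kc(k)\zeta(\cdot-k)$. Then $\overline c=c(k)$ on $k+Q$.

\begin{Lemma}\label{geometry}
For every network $\cN$ there are cubes $D_v\subset S\cap Q$ for the non-terminal nodes, a periodic field $\pi_\cN$ on $S$ of orthogonal projections of $\R^N$, and a constant $C$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $u\in W^{1,1}_{loc}(\R^d;\R^N)$ let $U_v(k)$ be the mean of $u$ over $k+\Sigma_v$ if $v$ is a terminal, and over $k+D_v$ otherwise. Then every defect at $k$ is bounded by $C\|\nabla u\,\pi_\cN\|_{L^2(S\cap(k+3Y))}$.
\item To every free state with $U_{0'}=U_0$ there corresponds a locally Lipschitz function $P$ on $\overline S$ with $\nabla P\,\pi_\cN=0$, $P=U_v(k)$ on $k+D_v$, and
\begin{align*}
P&=\overline{U_0}+\sum_k\sum_{i=1}^d\psi_i(\cdot-k)\,U^{in}_i(k)&&\text{on }\{\varrho=\tfrac18\},\\
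P&=\overline{U_0}+\sum_k\sum_{i=1}^d\psi_{i'}(\cdot-k)\,U^{out}_i(k)&&\text{on }\{\varrho=\tfrac1{16}\}.
\end{align*}
The map $U\mapsto P$ is linear, commutes with lattice translations and preserves constants. Also $|P(y)|+|\nabla P(y)|\le C\max\{|U_v(k)|:|k-y|_\infty\le2\}$.
\item $\pi_\cN=I$ on each $D_v$. In a collar of $\{\varrho=\frac18\}$, $\pi_\cN$ vanishes outside the translates of $D_0,\dots,D_d$. If all edges are short, then $\pi_\cN$ vanishes outside $Q+\Z^d$, and so does $P$ when $U_0=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For each non-terminal node choose a small cube $D_v$ and $\psi_v\in C_c^\infty(S\cap Q)$ equal to $1$ on $D_v$, so that all the $\psi_v$ have disjoint supports. For each edge $e=(v,v',g,\nu)$ join $D_v$ to $g+D_{v'}$ by a polygonal arc in $S\cap\operatorname{conv}(Q\cup(Q+g))$ that avoids the closures of all other translated nodes. Since $d\ge3$, a small perturbation makes all arcs and all their lattice translates pairwise disjoint.

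Cover each arc by a connected finite union $O_e$ of small balls. Take a cut-off $\zeta_e$ equal to $1$ on $O_e$ and supported so close to the arc that its support has the same inclusion and disjointness properties. Set $\pi_\cN=I$ on the nodes, $\pi_\cN=\nu\otimes\nu/|\nu|^2$ on the part of $O_e$ outside the nodes, and $\pi_\cN=0$ elsewhere, periodically.

For (i), apply the Poincar\'e inequality to $\nu\cdot u$ along the chain of overlapping convex sets that form $D_v\cup O_e\cup(g+D_{v'})$, and the trace inequality in the half-cubes.

For (ii), put
\begin{align*}
P^0&:=\overline{U_0}+\sum_{v,k}\psi_v(\cdot-k)\big(U_v(k)-U_0(k)\big),\\
P_{e,k}&:=\psi_v(\cdot-k)U_v(k)+\big(1-\psi_v(\cdot-k)\big)U_{v'}(k+g),\\
P&:=P^0+\sum_{e,k}\zeta_e(\cdot-k)\big(P_{e,k}-P^0\big).
\end{align*}
On the two end nodes of an edge $P_{e,k}=P^0$, so $P=U_v(k)$ on $k+D_v$. On $k+O_e$ we have $P=P_{e,k}$, and $\nu\cdot P_{e,k}$ is constant because the state is free. Near $\partial S$ we have $P=P^0$. The remaining claims can be read off from these formulas.
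\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}
\subsection{Construction of the coefficient}
Take $\alpha>0$ slightly smaller than $\frac{d-1}t$, or $\alpha=0$ if $t=\infty$. In the latter case \eqref{st} forces $d\ge4$, so always $\alpha+d>3$. By \eqref{st} we can choose $\alpha$ and a small $\theta>0$ so that, with $\beta:=\alpha-2-2\theta$,
\[
\varrho^{-\alpha}\in L^t(Y),\qquad\varrho^\beta\in L^s(Y),\qquad\tau:=2^{(\alpha+d-3-\theta)/2}>1.
\]
Put $L_m:=\tau^m$. For $r=2^{-m}$ we then have
\begin{equation}\label{scal}
r^{\alpha+d-3}L_m^2=r^\theta,\qquad r^{1-d-\beta}=L_m^2\,r^\theta.
\end{equation}
The first identity will show that a signal of size $L_m$ is cheap to carry. The second will show that the constraints on it are almost rigid.

For $m\ge0$, let $\Theta_m:\R^d\to\R^d$ act on each coordinate by the piecewise linear odd homeomorphism that commutes with integer translations, has slope $2^{-m}$ on $[-\frac14,\frac14]$ and has slope $2-2^{-m}$ on $[\frac14,\frac34]$. It preserves each cell $k+Y$ and maps $S$ onto the shell
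\[
S_m:=\{2^{-m}/16<\varrho<2^{-m}/8\}.
\]
We will choose a network $\cN_m$ for each \emph{level} $m\ge0$ and constants $0<\lambda_0\le1\le\Lambda_0$, and put
\begin{equation}\label{coef}
\sa:=\lambda_0\varrho^\alpha I+\Lambda_0\varrho^\beta\pi,\qquad\pi:=\pi_{\cN_m}\circ\Theta_m^{-1}\text{ on }S_m,\quad\pi:=0\text{ elsewhere}.
\end{equation}
For any such choice, $|\sa|\in L^s(Y)$ and $|\sa^{-1}|\in L^t(Y)$.

A \emph{program} $\cP=(\cK,\Phi_1,\dots,\Phi_p)$ consists of a connected finite union $\cK\subset\R^d$ of axis-parallel segments with rational endpoints, and of $X$-valued measures $\Phi_l$ on $\cK$. Each $\Phi_l$ has finite support, rational atoms, rational values and total mass zero. There are countably many programs. An integer $n$ is \emph{admissible} if it is a common denominator of all endpoints and atoms. In that case
\[
K:=n\cK\cap\Z^d,\qquad\phi_l(g):=\Phi_l(\{g/n\})
\]
are a nearest-neighbour connected set and functions on it with $\sum_g\phi_l(g)=0$.

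We use three kinds of networks. In each of them $0$ is tied to $0'$ with shift $0$.
\begin{itemize}
\item The network $\cN_0$ has only the terminals as nodes. For $1\le i\le d$, the node $i'$ is tied to $0'$ with shift $e_i$.
\item The \emph{plain} network enforces $U^{out}=\tau U^{in}$. All its edges are short.
\item The network $\cN(\cP,n)$ has nodes $(l,g)$ for $1\le l\le p$ and $g\in K$. With $z^{l,g}:=f_1\cdot(U_{(l,g)}-U_0)$, it enforces
\begin{equation}\label{circuit}
U^{out}=\tau\Big(U^{in}-\sum_{l,g}\phi_l(g)\,z^{l,g}\Big).
\end{equation}
In addition, $0$ is tied to itself with each shift $e_i$, and every output is tied to itself with shift $e_1$. Whenever $g,g+e_i\in K$, there is an edge $((l,g),(l,g+e_i),e_i,f_1)$.
\end{itemize}

For $u\in W^{1,1}_{loc}(\R^d;\R^N)$ and $m\ge1$, let $G_m(k)$ be the mean of $u$ over $k+2^{-m}\Sigma_0$. Define the \emph{signal} $a_m(k)\in X$ by
\[
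L_m\,a_m(k)_i:=(\text{mean of }u\text{ over }k+2^{-m}\Sigma_i)-G_m(k),\qquad1\le i\le d.
\]
The state of $u\circ\Theta_m$ then has $U^{in}=L_ma_m$ and $U^{out}=L_{m+1}a_{m+1}$. For $a:\Z^d\to X$ put
\[
T_m[a](y):=L_m\sum_k\sum_{i=1}^d\psi_i(2^m(y-k))\,a(k)_i .
\]

\begin{Lemma}\label{level}
Let $m\ge1$ and let $\cN_m$ be plain or of the form $\cN(\cP,n)$. There is a constant $C_{\cN_m}$, independent of $m,\lambda_0,\Lambda_0$ and the other levels, such that the following holds with $\kappa_m:=C_{\cN_m}2^{-m\theta/2}$.
\begin{enumerate}[label=(\alph*)]
\item Let $u$ have locally finite energy. Let $\omega_m(k)^2$ be the average of $\int_{k'+Y}\A\nabla u\cdot\nabla u$ over the $k'$ in a cube centred at $k$, whose size depends only on $\cN_m$. There are $b_l:\Z^d\to\R$ such that
\begin{equation}\label{rigid}
\Big|a_m-a_{m+1}-\sum_l\phi_l*b_l\Big|+\frac{|G_{m+1}-G_m|}{L_m}\le\Lambda_0^{-1/2}\kappa_m\,\omega_m .
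\end{equation}
The sum is absent for the plain network. For $\cN(\cP,n)$ we also have
\begin{equation}\label{slow}
|a_{m+1}(\cdot+e_1)-a_{m+1}|\le\kappa_m\omega_m,\qquad|b_l|\le C'_m\omega_m,
\end{equation}
where $C_m'$ depends on $\cN_m$, $m$ and $\lambda_0$. Moreover, $b_l(h)=0$ if $u$ vanishes on one of the cells $h+g+Y$, $g\in K$, and $b_l$ is constant if $\nabla u$ is periodic.
\item For $a\in X$ there is a periodic Lipschitz function $P_m[a]$ on $\overline{S_m}$, linear in $a$, with $\nabla P_m[a]\,\pi=0$ and
\[
\int_{S_m\cap Y}\varrho^\alpha\big(|\nabla P_m[a]|^2+4^m|P_m[a]|^2\big)\le\kappa_m^2|a|^2 .
\]
It equals $T_m[a]$ on the outer boundary of $S_m$ and on $2^{-m}D_i$, $0\le i\le d$. It equals $T_{m+1}[a]$ on the inner boundary.
\item Let $\cN_m=\cN(\cP,n)$ and let $b_l:\Z^d\to\R$ have finite support. There is a Lipschitz function $\Psi$ on $\overline{S_m}$ with
\[
\nabla\Psi\,\pi=0,\qquad\int_{S_m}\varrho^\alpha|\nabla\Psi|^2\le\kappa_m^2\sum_{l,h}b_l(h)^2.
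\]
It equals $T_m[\sum_l\phi_l*b_l]$ on the outer boundary and $0$ on the inner boundary. It is supported within distance $2$, in the maximum norm, of $K+\bigcup_l\supp b_l$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $r=2^{-m}$. On $S$ the Jacobian matrix of $\Theta_m$ is diagonal. Its entries equal $r$, except for at most one that equals $2-r$. On $S_m$ the function $\varrho$ is comparable to $r$. Hence
\begin{align*}
\int_{S\cap(k+3Y)}|\nabla(u\circ\Theta_m)\,\pi_{\cN_m}|^2&\le4r^{1-d}\int_{S_m\cap(k+3Y)}|\nabla u\,\pi|^2\\
&\le C\Lambda_0^{-1}r^{1-d-\beta}\int_{k+3Y}\A\nabla u\cdot\nabla u.
\end{align*}
By Lemma~\ref{geometry}(i) and \eqref{scal}, all defects of the state of $u\circ\Theta_m$ within a fixed distance of $k$ are at most $C\Lambda_0^{-1/2}L_mr^{\theta/2}\omega_m(k)$. With Lemma~\ref{algebra}(i), this proves (a) for the plain network, and it gives the first bound in \eqref{slow}.

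For $\cN(\cP,n)$, fix $g_0\in K$. Put $b_l(h):=0$ if $u$ vanishes on one of the cells $h+g+Y$, $g\in K$, and $b_l(h):=z^{l,g_0}(h+g_0)/L_m$ otherwise. The difference $z^{l,g+e_i}(k+e_i)-z^{l,g}(k)$ is a combination of two defects. Following paths in $K$, we see in both cases that $z^{l,g}(h+g)-L_mb_l(h)$ is a combination of boundedly many defects near $h$. Inserting this into \eqref{circuit} gives \eqref{rigid}. The bound on $b_l$ follows from the Poincar\'e and trace inequalities in $W^{1,1}$ of one cell, together with $\sa\ge\lambda_0\varrho^\alpha I$. The last assertion of (a) is clear from the definition of $b_l$.

For (b) and (c) we use free states with $U_0=U_{0'}=0$, completed by Lemma~\ref{algebra}(ii). In (b) we take
\[
U^{in}=L_ma,\qquad U^{out}=L_{m+1}a,\qquad U_{(l,g)}=0.
\]
In (c) we take
\[
U^{in}=L_m\sum_l\phi_l*b_l,\qquad U^{out}=0,\qquad U_{(l,g)}(k)=L_mb_l(k-g)f_1 .
\]
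The required function is $P\circ\Theta_m^{-1}$, with $P$ from Lemma~\ref{geometry}(ii). Composition with $\Theta_m^{-1}$ enlarges gradients by a factor of at most $1/r$, and $|S_m\cap Y|\le Cr^{d-1}$. So the estimates follow from the first identity in \eqref{scal}.
\end{proof}

We now fix the levels. List the programs as $\cP_1,\cP_2,\dots$ so that each occurs infinitely often. Put $m_0:=0$. Inductively choose an admissible $n_j$ for $\cP_j$, and then $m_j\ge m_{j-1}+2$ with $\cN_{m_j}:=\cN(\cP_j,n_j)$, so that
\begin{equation}\label{choice}
n_j\ge j\Big(1+\sum_{1\le i<j}B_i\Big),\qquad n_j\,\kappa_{m_j}\le2^{-j}.
\end{equation}
Here
\[
B_i:=C'_{m_i}\sum_{l,g}|g|\,|\phi_l(g)|+\sup_{|a|\le1}\|P_{m_i}[a]\|_\infty,
\]
with the patterns $\phi_l$ of level $m_i$. The second condition in \eqref{choice} holds for all large $m_j$, because $C_{\cN}$ does not depend on the level. All other levels $m\ge1$ are plain. Then
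\begin{equation}\label{sumk}
\sum_{m\ge1}\kappa_m\le C_0=C_0(d,N,\alpha,\theta).
\end{equation}
The constants $\Lambda_0,\lambda_0$ and a lower bound for $m_1$ are fixed before this induction, as specified in Lemma~\ref{cell}.

\subsection{Properties of the cell problem}
For $a\in X$ define the periodic function $\Xi[a]$ to be $P_m[a]$ on $S_m$ for $m\ge1$, and $T_1[a]$ on $\{\varrho\ge\frac1{16}\}$. It is locally Lipschitz outside $\Gamma$. By Lemma~\ref{level}(b), it has finite energy and $\int_Y\varrho^{\alpha-2}|\Xi[a]|^2<\infty$. Almost every line parallel to an axis misses $\Gamma$, so $\Xi[a]\in W^{1,1}_{per}$. All its signals equal $a$.

If $Z=\nabla u\in\cW$, the signals of $u$ do not depend on $k$, and we denote them by $a_m(Z)$. They are bounded linear maps on $\cW$. In \eqref{rigid} the $b_l$ are constant, so $\phi_l*b_l=0$. Therefore $a_\infty(Z):=\lim_ma_m(Z)$ exists, and
\begin{equation}\label{ainf}
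|a_m(Z)-a_\infty(Z)|\le\Lambda_0^{-1/2}\|Z\|\sum_{m'\ge m}\kappa_{m'} .
\end{equation}

\begin{Lemma}\label{kernel}
The kernel of $a_\infty$ is $\cH$. In particular, $Z-\nabla\Xi[a_\infty(Z)]\in\cH$ for every $Z\in\cW$.
\end{Lemma}
\begin{proof}
If $Z$ is bounded, then $|a_m(Z)|\le C2^{-m}/L_m$. Hence $a_\infty=0$ on $\cH$. It remains to prove the last assertion for $Z=\nabla w$ with $w$ periodic.

Let $m\to\infty$ through plain levels. Write $r=2^{-m}$, $G_m=G_m(0)$ and
\[
v_m:=w-G_m-\Xi[a_m(Z)].
\]
Let $\chi_m=\chi(\varrho/r)$, where $\chi$ is a fixed cut-off that passes from $0$ to $1$ inside the collar of Lemma~\ref{geometry}(iii) for the plain network. The function $\chi_mv_m$ lies in $H^1_{per}$ and vanishes near $\Gamma$. Since $\A$ is bounded away from $\Gamma$, mollification shows that $\nabla(\chi_mv_m)\in\cH$. We claim that $\|\nabla v_m-\nabla(\chi_mv_m)\|\to0$. This proves the lemma, because $\nabla v_m\to Z-\nabla\Xi[a_\infty(Z)]$.

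The term $(1-\chi_m)\nabla v_m$ tends to zero in $L^2_\A$, since its support shrinks to $\Gamma$ and $a_m(Z)$ is bounded. The energy of $\nabla\chi_m\otimes v_m$ is at most
\[
Cr^{\alpha-2}\int_{S_m\cap Y}|v_m|^2+Cr^{\beta-2}\sum_{i=0}^d\int_{rD_i}|v_m|^2 .
\]

Consider the first term. The contribution of $w$ tends to zero by Lemma~\ref{hardy}, and that of $\Xi$ by Lemma~\ref{level}(b). From \eqref{rigid} and \eqref{sumk} we get $|G_m|\le CL_m$. So by \eqref{scal} the contribution of $G_m$ is $O(r^\theta)$.

On $rD_i$, the function $v_m$ equals $w$ minus its mean over $r\Sigma_i$. By the Poincar\'e inequality, the second term is at most $Cr^\beta\sum_i\int_{rD_i}|\nabla w|^2$. Since $\pi=I$ on these sets, this is bounded by a multiple of the energy of $w$ in $S_m\cap Y$, which tends to zero.
\end{proof}

Define
\[
E(\xi,a):=\min\{\|Z\|^2:Z\in\cW,\ \langle Z\rangle=\xi,\ a_\infty(Z)=a\}.
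\]
The constraints define a bounded linear map of $\cW$ onto $X\times X$, so $E$ is a positive definite quadratic form. By Lemma~\ref{kernel},
\begin{equation}\label{EHW}
E(\xi,0)=\AH\xi\cdot\xi,\qquad\min_aE(\xi,a)=\AW\xi\cdot\xi.
\end{equation}

\begin{Lemma}\label{cell}
If $\Lambda_0$ is large, $\lambda_0$ is small and $m_1$ is large, then $\AH\ge\Lambda I$ and $\AW\le\lambda I$. In this case there is an invertible linear map $\mathbf C$ on $X$ such that, with $\mathbf B:=\AH-\AW$,
\begin{equation}\label{split}
E(\xi,\mathbf Ca)=\AW\xi\cdot\xi+\mathbf B(\xi-a)\cdot(\xi-a).
\end{equation}
\end{Lemma}
\begin{proof}
In this proof $C$ depends only on $d,N,\alpha,\theta$.

Let $Z=\nabla u\in\cH$ have mean $\xi$. At level $0$ we have $U_{0'}(e_i)-U_{0'}(0)=\xi_i$. So the edges from $i'$ to $0'$ give $|\xi-\tau a_1(Z)|\le C\Lambda_0^{-1/2}\|Z\|$. Since $a_\infty(Z)=0$, \eqref{ainf} and \eqref{sumk} yield $|\xi|\le C\Lambda_0^{-1/2}\|Z\|$. Thus $\AH\ge\Lambda I$ for large $\Lambda_0$, which we now fix.

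For the other bound, consider the free state of $\cN_0$ in which the inputs and $0'$ have the value $\xi^Tk$, and $U_{i'}(k)=\xi^Tk+\xi_i$ for $i\ge1$. Let $P$ be given by Lemma~\ref{geometry}(ii), and put
\[
u:=\overline{U_0}\ \text{ on }\{\varrho\ge\tfrac18\},\qquad u:=P\ \text{ on }S_0,\qquad u:=\overline{U_0}+\Xi[\xi/\tau]\ \text{ on }\{\varrho\le\tfrac1{16}\}.
\]
The pieces match, and $u-\xi^Ty$ is periodic. Since $\nabla\overline{U_0}=0$ on $Q+\Z^d$, the field $\nabla u\,\pi$ vanishes except on the shells $S_{m_j}$, $j\ge1$. There it equals $\nabla\overline{U_0}\,\pi$. Hence
\[
\|\nabla u\|^2\le C|\xi|^2\Big(\lambda_0+\Lambda_0\int_{Y\cap\{\varrho<2^{-m_1}\}}\varrho^\beta\Big).
\]
This is at most $\lambda|\xi|^2$ for small $\lambda_0$ and large $m_1$.

Finally, completing the square and using \eqref{EHW}, we get
\[
E(\xi,a)=\AW\xi\cdot\xi+\mathbf D(a-\mathbf C\xi)\cdot(a-\mathbf C\xi),\qquad\mathbf C^T\mathbf D\mathbf C=\mathbf B,
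\]
for some linear maps $\mathbf C$ and $\mathbf D>0$. As $\mathbf B>0$, the map $\mathbf C$ is invertible and \eqref{split} follows.
\end{proof}

This proves assertion (i) of Theorem~\ref{T1}, and $\sa$ is now fixed.

\subsection{The limit along one program}
Fix a bounded Lipschitz domain $\Omega$. For a subspace $\cV\subset L^2(\Omega;X)$ put
\[
J[\cV](F):=\sup\Big\{2\int_\Omega F\cdot\nabla u-\int_\Omega E(\nabla u,a):u\in H^1_0,\ a\in\cV\Big\}.
\]
For a program $\cP$, consider the translations that fit into the domain:
\[
R^-:=\{h\in\R^d:h+\cK\subset\Omega\},\qquad R^+:=\{h\in\R^d:h+\cK\subset\overline\Omega\}.
\]
Let $\cV^-$ be the space of the fields $\sum_l\Phi_l*\mathsf b_l$ with $\mathsf b_l\in C_c^\infty(R^-)$. Let $\cV^+$ be the space of those $a\in L^2(\Omega;X)$ that are orthogonal to every $\sigma\in C_c^\infty(\R^d;X)$ with
\begin{equation}\label{annih}
\int\sigma(x+h)\cdot d\Phi_l(x)=0\quad\text{for all $l$ and all $h$ in a neighbourhood of }R^+ .
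\end{equation}

\begin{Lemma}\label{program}
Let $j\to\infty$ through the indices with $\cP_j=\cP$, and put $\e_j:=1/n_j$. For every $F\in\cF$,
\[
J[\cV^-](F)\le\liminf_jJ^H_{\e_j}(F)\le\limsup_jJ^W_{\e_j}(F)\le J[\cV^+](F).
\]
\end{Lemma}
\begin{proof}
We write $n=n_j$.

\textbf{Step 1}: the last inequality. Pass to a subsequence that realizes the upper limit, and apply Lemma~\ref{unfold} to the solutions $u_j\in W_{\e_j}$. Since $\|Z\|^2\ge E(\nabla u,a_\infty(Z))$ a.e., it suffices to show that $a_\infty(Z)\in\cV^+$.

Let $\sigma$ satisfy \eqref{annih}. Apply Lemma~\ref{level}(a) to $y\mapsto n\,u_j(y/n)$. This function vanishes outside $n\Omega$, and $\sum_k\omega_m(k)^2\le Cn^d$ with $C$ independent of $m$ and $j$. For $c:\Z^d\to X$ write
\[
[c]:=n^{-d}\sum_k\sigma(k/n)\cdot c(k).
\]
For fixed $m$, the signal $a_m(k)$ is a bounded linear function of $Z_j(k/n)\in L^2_\A$. Therefore
\begin{equation}\label{am}
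[a_m]\to\int_\Omega\sigma\cdot a_m(Z)\,dx\qquad(j\to\infty).
\end{equation}
We sum \eqref{rigid} over the levels from $m$ to $m_j$ and use the Cauchy--Schwarz inequality. Denoting the data of level $m_i$ by $\phi^i_l$ and $b^i_l$, we obtain
\begin{equation}\label{tele}
|[a_m]|\le C\sum_{m'\ge m}\kappa_{m'}+\sum_{1\le i\le j}\Big|\sum_l[\phi^i_l*b^i_l]\Big|+|[a_{m_j+1}]|.
\end{equation}
We show that the last two terms tend to zero.

Let $i<j$. Since $\phi_l^i$ has zero sum,
\[
[\phi^i_l*b^i_l]=n^{-d}\sum_hb_l^i(h)\sum_g\phi_l^i(g)\cdot\Big(\sigma\Big(\frac{h+g}n\Big)-\sigma\Big(\frac hn\Big)\Big).
\]
The function $b_l^i$ is supported on at most $Cn^d$ points, because $b_l^i(h)\ne0$ forces the cell $h+g_0+Y$ to meet $n\Omega$. By \eqref{slow}, level $m_i$ contributes at most $CB_i/n$. By \eqref{choice}, the sum over $i<j$ is at most $C/j$.

Let $i=j$. Then
\[
[\phi_l^j*b_l^j]=n^{-d}\sum_hb_l^j(h)\int\sigma(x+h/n)\cdot d\Phi_l(x).
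\]
If $b_l^j(h)\ne0$, all cells $h+g+Y$, $g\in K$, meet $n\Omega$. So $h/n+\cK$ lies within distance $C/n$ of $\Omega$. By compactness, for large $j$ all such points $h/n$ belong to the neighbourhood in \eqref{annih}. Hence this term is zero.

Finally, $a_{m_j+1}$ is supported in a box of side $Cn$. Summing the first bound in \eqref{slow} in the direction $e_1$ gives
\[
\|a_{m_j+1}\|_{\ell^2}\le Cn\,\kappa_{m_j}\,n^{d/2}.
\]
By \eqref{choice}, $|[a_{m_j+1}]|\le C2^{-j}$.

Now \eqref{am} and \eqref{tele} give $|\int\sigma\cdot a_m(Z)|\le C\sum_{m'\ge m}\kappa_{m'}$. Letting $m\to\infty$ and using \eqref{ainf}, we obtain $\int\sigma\cdot a_\infty(Z)=0$.

\textbf{Step 2}: the first inequality. Let $u\in C_c^\infty(\Omega;\R^N)$, $a=\sum_l\Phi_l*\mathsf b_l\in\cV^-$ and $\eta>0$. By Lemma~\ref{kernel} there are functions $w[\xi,c]\in C^\infty_{per}$, linear in $(\xi,c)\in X\times X$, such that
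\begin{equation}\label{almost}
\|\xi+\nabla w[\xi,c]+\nabla\Xi[c]\|^2\le E(\xi,c)+\eta(|\xi|^2+|c|^2).
\end{equation}
Put $m=m_j$, $b_l(h):=\mathsf b_l(h/n)$ and $a^n(k):=a(k/n)$. Then $a^n=\sum_l\phi_l*b_l$ exactly. With $\Psi$ from Lemma~\ref{level}(c), define
\[
v(y):=\begin{cases}\Xi[\overline{a^n}(y)](y)&\text{if }\varrho(y)\ge2^{-m}/8,\\ \Psi(y)&\text{if }y\in S_m,\\ 0&\text{if }\varrho(y)\le2^{-m}/16.\end{cases}
\]
The pieces match because $\overline{a^n}=a^n(k)$ on $k+Q$, so $v$ is Lipschitz. Put
\[
u_j(x):=u(x)+\tfrac1n\,w[\nabla u(x),a(x)](nx)+\tfrac1n\,v(nx).
\]
The set $\cK+\bigcup_l\supp\mathsf b_l$ is compact in $\Omega$. Hence $u_j\in H_{\e_j}$ for large $j$.

We compare $y\mapsto\nabla u_j((k+y)/n)$ with the field
\[
Z_k:=\nabla u(k/n)+\nabla w[\nabla u(k/n),a(k/n)]+\nabla\Xi[a(k/n)].
\]
Only $O(n^d)$ cells are involved, and the difference has four parts.
\begin{itemize}
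\item Freezing the smooth functions $\nabla u$, $a$ and $\overline{a^n}$ in a cell, and differentiating $w$ with respect to $x$, costs $O(1/n)$ in $L^2_\A$.
\item The part of $\nabla\Xi[a(k/n)]$ in $\{\varrho<2^{-m}/8\}$ tends to zero in $L^2_\A$, uniformly in $k$.
\item The terms $\Xi[\partial_i\overline{a^n}]$ on $\{\varrho\ge2^{-m}/8\}$ vanish on $Q+\Z^d$. Outside this set, by Lemma~\ref{geometry}(iii), they are nonzero only on the shells $S_{m_{i'}}$ with $1\le i'<j$. So they are bounded by $Cn^{-1}\sum_{i'<j}B_{i'}\le C/j$.
\item The total energy of $\Psi$ is at most $C\kappa_{m_j}^2n^d=o(n^d)$.
\end{itemize}
Thus $n^{-d}$ times the sum over $k$ of the squared $L^2_\A$-norms of the differences tends to zero. Since $\langle Z_k\rangle=\nabla u(k/n)$ and $F$ is continuous, $\int F\cdot\nabla u_j\to\int F\cdot\nabla u$. By \eqref{almost},
\[
\limsup_j\cE_{\e_j}(u_j)\le\int_\Omega E(\nabla u,a)+\eta\int_\Omega(|\nabla u|^2+|a|^2).
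\]
We let $\eta\to0$ and take the supremum over $u$ and $a$.
\end{proof}

\subsection{Attainability of all forms}
\begin{Lemma}\label{finite}
Let $\cV$ be spanned by $\varphi_1,\dots,\varphi_p\in C_c^\infty(\Omega;X)$ with $\int\varphi_l=0$. Then the form
\[
\fb_\cV(u,u):=\min_{a\in\cV}\int_\Omega E(\nabla u,a)
\]
is attained.
\end{Lemma}
\begin{proof}
Its compliance is $J[\cV]$. By Lemma~\ref{program}, it suffices to find programs $\cP^\gamma$, for small $\gamma>0$, whose spaces $\cV^\pm_\gamma$ satisfy
\begin{equation}\label{goal}
J[\cV](F)\le\liminf_{\gamma\to0}J[\cV_\gamma^-](F),\qquad\limsup_{\gamma\to0}J[\cV_\gamma^+](F)\le J[\cV](F).
\end{equation}

\textbf{Step 1}: choice of the program. Fix a compact set $\Omega_0\subset\Omega$ whose interior contains the supports of the $\varphi_l$. Fix distinct rational points $x_0,\dots,x_p\in\Omega\setminus\Omega_0$ and a rational matrix $\mathbf e\in X$ of norm one.

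For each of the $2d$ directions $\pm e_i$ pick a point of $\overline\Omega$ that is extremal in this direction. It is the vertex of a cone contained in $\Omega$. Join $\Omega_0$, the points $x_l$ and the midpoints of the axes of these cones by a fixed connected compact subset of $\Omega$. Add the parts of the axes from the midpoints down to distance $\gamma/2$ from the vertices. The resulting connected set has distance at least $2c\gamma$ from $\partial\Omega$, where $c\in(0,\frac12)$ is independent of $\gamma$.

Let $\rho_\gamma$ be a standard mollifier with compact support in the open ball $B_{c\gamma}$. Choose Riemann sums $\Phi_l^0$ for the measures $\varphi_l\,dx$, with rational atoms in $\Omega_0$, rational values and mass zero. Take them so fine that
\[
\|(\Phi_l^0-\varphi_l)*\rho_\gamma\|_2\le\gamma,\qquad\Big|\int\sigma\cdot d\Phi_l^0-\int\sigma\cdot\varphi_l\Big|\le\gamma\|\nabla\sigma\|_\infty\quad\text{for all smooth }\sigma.
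\]
With a rational number $\varsigma\in[\gamma^{(d+1)/2},2\gamma^{(d+1)/2}]$, put
\[
\Phi_l:=\Phi_l^0+\varsigma\,\mathbf e\,(\delta_{x_l}-\delta_{x_0}).
\]
Choose a rational grid that contains all atoms as vertices and whose cubes have diameter less than $c\gamma$. Let $\cK$ consist of the edges of the closed grid cubes that meet the connected set above. This defines $\cP^\gamma$, and
\[
B_{c\gamma}\subset R^-,\qquad R^+\subset\{|h|_\infty\le\gamma\}.
\]

\textbf{Step 2}: the first inequality in \eqref{goal}. We have $\Phi_l*\rho_\gamma\in\cV_\gamma^-$ and $\varsigma\|\rho_\gamma\|_2\le C\gamma^{1/2}$. Hence $\Phi_l*\rho_\gamma\to\varphi_l$ in $L^2$, which gives the claim.

\textbf{Step 3}: the second inequality. Since $E$ is positive definite, the maximizers $(u_\gamma,a_\gamma)$ for $J[\cV_\gamma^+](F)$ are bounded in $H^1_0\times L^2$. By weak lower semicontinuity, it suffices to show that every weak limit $a$ of $a_\gamma$ lies in $\cV$.

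Let $\sigma\in C_c^\infty(\Omega;X)$ be orthogonal to $\cV$; such fields are dense in $\cV^\perp$. The functions
\[
q_l(h):=\int\sigma(x+h)\cdot d\Phi_l(x)
\]
satisfy $|q_l(h)|\le C\gamma$ for $|h|_\infty\le3\gamma$. Let $0\le\chi\le1$ be a cut-off that equals $1$ on $\{|h|_\infty\le2\gamma\}$ and is supported in $\{|h|_\infty<3\gamma\}$. Put
\[
\sigma_\gamma:=\sigma-\frac1\varsigma\sum_{l=1}^p(\chi q_l)(\cdot-x_l)\,\mathbf e.
\]
For small $\gamma$ and $|h|_\infty<2\gamma$, the correction meets the translate of $\Phi_l$ by $h$ only at the atom $x_l+h$. There it contributes exactly $-q_l(h)$. So $\sigma_\gamma$ satisfies \eqref{annih}, and therefore $\int\sigma_\gamma\cdot a_\gamma=0$. Moreover,
\[
\|\sigma_\gamma-\sigma\|_2\le C\varsigma^{-1}\gamma^{1+d/2}\le C\gamma^{1/2}.
\]
Thus $\int\sigma\cdot a=0$, and $a\in\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
In view of Lemma~\ref{bounds}, it remains to show that every $\fb\in\cI(\Omega)$ is attained. We use the classical dilation of a positive contraction to a projection.

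Let $\mathcal X$ be the space of fields in $L^2(\Omega;X)$ with mean zero, with the scalar product $(f,g):=\int_\Omega\mathbf Bf\cdot g$. For a finite-dimensional subspace $\mathcal U\subset\mathcal X$ with orthogonal projection $\Pi_{\mathcal U}$, put
\[
\fb^{\mathcal U}(u,u):=\int_\Omega\AH\nabla u\cdot\nabla u-(\Pi_{\mathcal U}\nabla u,\nabla u).
\]
If $\mathcal U$ is spanned by smooth compactly supported fields, then $\fb^{\mathcal U}=\fb_{\mathbf C\mathcal U}$ by \eqref{split}. This form is attained by Lemma~\ref{finite}. Such fields are dense in $\mathcal X$, and $\Pi_{\mathcal U}$ depends norm-continuously on a basis of $\mathcal U$. Hence every $\fb^{\mathcal U}$ is attained.

Let $\mathcal G:=\nabla H^1_0\subset\mathcal X$. Its orthogonal complement is infinite-dimensional, since it contains $\mathbf B^{-1}\sigma$ for every solenoidal $\sigma\in C_c^\infty(\Omega;X)$. Each $\fb\in\cI(\Omega)$ can be written as
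\[
\fb(u,u)=\int_\Omega\AH\nabla u\cdot\nabla u-(T\nabla u,\nabla u)
\]
with a self-adjoint operator $0\le T\le I$ on $\mathcal G$.

Suppose first that $T=\sum_{l=1}^pt_l(\cdot,g_l)g_l$ with orthonormal $g_l\in\mathcal G$ and $t_l\in[0,1]$. Pick orthonormal $h_1,\dots,h_p\in\mathcal G^\perp$, and let $\mathcal U$ be spanned by the orthonormal vectors $\sqrt{t_l}\,g_l+\sqrt{1-t_l}\,h_l$. Then $\fb=\fb^{\mathcal U}$, so $\fb$ is attained.

A general $T$ is the strong limit of its compressions to an increasing sequence of finite-dimensional subspaces with dense union. The corresponding forms lie in $\cI(\Omega)$, so they are uniformly coercive. Hence their solutions converge to $u_\fb$ in $H^1_0$, their compliances converge to $J_\fb$, and $\fb$ is attained.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}
Put $s:=\frac q{q-2}$ and $t:=\frac p{2-p}$. Then $s,t>1$ and $\frac1s+\frac1t=\frac2p-\frac2q$, so \eqref{st} holds. Take $\sa$ from \eqref{coef} and write it as
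\[
\sa=\mu_1(I-\pi)+\mu_2\pi,\qquad\mu_1:=\lambda_0\varrho^\alpha,\quad\mu_2:=\mu_1+\Lambda_0\varrho^\beta.
\]
In this section $\A$ continues to denote the linear operator of Theorem~\ref{T1}.

\textbf{Step 1}: definition of $M$. For $\mu>0$ define $g_\mu$ on $[0,\infty)$ by $g_\mu(0)=0$ and
\[
g_\mu'(r):=\text{the median of }\mu r,\ r^{p-1},\ r^{q-1}.
\]
The function $g'_\mu$ is continuous and strictly increasing. It lies between $r^{p-1}$ and $r^{q-1}$, and
\[
2^{p-1}g_\mu'(r)\le g_\mu'(2r)\le2^{q-1}g_\mu'(r).
\]
It equals $\mu r$ for $r\ge r_\mu:=\max\{\mu^{1/(q-2)},\mu^{-1/(2-p)}\}$. By monotonicity,
\[
|g_\mu(r)-\tfrac12\mu r^2|\le\mu r_\mu^2\le\mu^s+\mu^{-t}\qquad(r\ge0).
\]
For a parameter $\vartheta>0$ put
\[
M(y,\xi):=\vartheta^2g_{\mu_1(y)}\Big(\frac{|\xi(I-\pi(y))|}\vartheta\Big)+\vartheta^2g_{\mu_2(y)}\Big(\frac{|\xi\pi(y)|}\vartheta\Big).
\]
This is a periodic $\cN$-function, strictly convex and of class $C^1$ in $\xi$. It has the stated growth, and (A3) holds with $m_1',m_2'$ multiples of the minimum and the maximum of $r^{p-1},r^{q-1}$. Conditions (A1) and (A2) hold for $\nabla_\xi M$, the latter with equality and $c=1$. We have
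\[
2^pM(y,\xi)\le M(y,2\xi)\le2^qM(y,\xi).
\]
The first inequality implies $M^*(y,2^{p-1}\xi)\le2^pM^*(y,\xi)$. So both $M$ and $M^*$ satisfy $\Delta_2$. Finally,
\begin{equation}\label{close}
|M(y,\xi)-\tfrac12\A(y)\xi\cdot\xi|\le\vartheta^2k(y),\qquad k:=\sum_{i=1}^2(\mu_i^s+\mu_i^{-t})\in L^1(Y).
\end{equation}

\textbf{Step 2}: comparison of solutions. By \eqref{close}, the energy space of $M(\cdot/\e,\cdot)$ is $W_\e$, with an equivalent norm. Hence the admissible spaces $V_\e$ are the same for both problems. The nonlinear solution $v^\e$ minimizes $\int M(x/\e,\nabla v)-F\cdot\nabla v$ over $V_\e$. The linear solution $u^\e$ minimizes $I_\e(v):=\frac12\cE_\e(v)-\int F\cdot\nabla v$. Using \eqref{close} twice,
\[
\tfrac12\cE_\e(v^\e-u^\e)=I_\e(v^\e)-I_\e(u^\e)\le2\vartheta^2\int_\Omega k(x/\e)\,dx .
\]
Together with \eqref{CS}, this gives
\[
\limsup_{\e\to0}\int_\Omega|\nabla v^\e-\nabla u^\e|\le2\vartheta\,|\Omega|\,\big(\langle k\rangle\,\langle|\A^{-1}|\rangle\big)^{1/2}.
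\]
We fix $\vartheta$, independently of $\Omega$ and $F$, so that the right-hand side is at most $\eta|\Omega|$. The given form $\fb$ lies in $\cI(\Omega)$, so Theorem~\ref{T1} provides a sequence with $u^{\e_j}\rightharpoonup u_\fb$ for all $F$. The claim follows from weak lower semicontinuity of the $L^1$-norm. \qed

\appendix
\section{A Hardy inequality}\label{App}
\begin{Lemma}\label{hardy}
Let $\alpha\ge0$ and $\alpha+d>3$. If $w\in W^{1,1}_{per}$ and $\int_Y\varrho^\alpha|\nabla w|^2<\infty$, then $\int_Y\varrho^{\alpha-2}|w|^2<\infty$.
\end{Lemma}
\begin{proof}
For $\mu>1$ and $f$ locally absolutely continuous on $(0,R]$, the classical Hardy inequality, applied after a cut-off near $R$, gives
\begin{equation}\label{h1}
\int_0^Rr^{\mu-2}|f|^2dr\le C\int_0^Rr^\mu|f'|^2dr+CR^{-2}\int_{R/2}^Rr^\mu|f|^2dr.
\end{equation}
On $Y$ the function $\varrho$ is homogeneous of degree one. In the cone $\mathcal C:=Y\cap\{\varrho>|y|_\infty/2\}$ it is comparable to $|y|_\infty$. Apply \eqref{h1} along the rays of $\mathcal C$, with $\mu=\alpha+d-1$ and $R=\frac12$. The last term only involves the set $\{\varrho\ge\frac18\}$, near which $w\in H^1$. Hence $\int_{\mathcal C}\varrho^{\alpha-2}|w|^2<\infty$.

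By symmetry it now suffices to treat the sector $\{(y_1,y'):|y'|_\infty<y_1<\frac12\}$, where $\varrho=|y'|_\infty$. On each slice $y_1=R$ apply \eqref{h1} along the rays in $y'$, with $\mu=\alpha+d-2>1$. After integration in $R$, the last term is bounded by $C\int_{\mathcal C}\varrho^{\alpha-2}|w|^2$.
\end{proof}

\end{document}
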